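\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\chr}{char}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\tr}{\mathsf{T}}

\title[The Prym surface in every degree]{The Prym surface of a genus $3$ cover of a genus $1$ curve, in every degree}
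\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C\to D$ be a cover of arbitrary degree of a genus $1$ curve by a genus $3$ curve, over an arbitrary field $k$. We obtain by linear algebra an equation of a genus $2$ curve $X$ with $\Jac(C)\sim\Jac(D)\times\Jac(X)$; in degenerate cases $X$ is replaced by two elliptic curves. The construction works over $k$ under a Galois condition, which is also necessary when the Prym surface has endomorphism ring $\Z$. For plane quartics and covers of degree $2$ we give closed formulas in all characteristics. They extend the formula of Ritzenthaler and Romagny, and we determine how far its splitting hypothesis can be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth, projective, geometrically integral curve of genus $3$ over a field $k$, and let $\pi:C\to D$ be a map of degree $n$ to a curve of genus $1$. Put $J=\Jac(C)$ and $E=\Jac(D)$. Then $J\sim E\times P$, where $P$ is the Prym surface of $\pi$ and $\sim$ denotes isogeny over $k$. Our problem is to pass from equations of $\pi$ to an equation of a curve $X/k$ with $P\sim\Jac(X)$, and to decide whether such a curve exists. We assume throughout that $\pi$ is \emph{optimal}, which means that $\pi^*:E\to J$ is a closed immersion. This loses nothing, since every cover factors through an optimal one with the same Prym surface, and it is automatic if $n$ is prime. We then have $P=\ker\pi_*$ and $P\cap E=E[n]$ inside $J$.

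The analogous problem for covers of genus $2$ has a long history, and Gallese \cite{Gal} has given a geometric construction valid in every degree. In genus $3$, most of what is known concerns $n=2$. The hyperelliptic case is elementary. A non-hyperelliptic $C$ in characteristic different from $2$ has an equation $y^4-h(x,z)y^2+r(x,z)=0$. Ritzenthaler and Romagny \cite[Th.~1.1]{RR} find $X$, by degenerating a result of Bruin \cite{Bru}, when $r=fg$ for quadratic forms $f,g$ over $k$ and $f,g,h$ are linearly independent. They leave open whether the factorization over $k$ can be dispensed with. Over the complex numbers this case was studied by Barth \cite{Bar} and by Enolski and Fedorov \cite{EF}. The construction of \cite{RR} is inverted in \cite{HSS}.

Lombardo, Lorenzo Garc\'ia, Ritzenthaler and Sijsling \cite{LLRS} recover the case $n=2$ from a Galois closure. They also treat some special covers of higher degree, among them covers of degree $3$ totally ramified over two points. We know of no earlier construction for a general cover of degree $n\geq3$, and of no formula in characteristic $2$.

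Our first result is a formula for every $n$. Let $R$ be the ramification divisor (the different) of $\pi$. The functions on $C$ with poles bounded by $R$ and with trace $0$ in $k(D)$ form a space of dimension $2$; let $u_1,u_2$ be a basis.

\begin{theorem}\label{th:main}
Assume that $C$ is non-hyperelliptic and that $\chr k\neq2$. Let $\psi:E'\to E$ be a separable isogeny of degree $n$ over $k$, and let $t$ be a local parameter at the origin of $E'$. On the smooth surface
$$S=\{(p,q,e)\in C\times C\times E' \;:\; [\pi(p)-\pi(q)]=\psi(e)\}$$
consider the two pull-backs $R_1,R_2$ of $R$ and the divisors
$$\Delta=\{p=q\},\qquad \Gamma=\{e=0\},\qquad \Delta_0=\{(p,p,0)\}\simeq C.$$
Let $V$ be the space of functions $s\in k(S)$ such that
$$s(q,p,-e)=s(p,q,e)\qquad\text{and}\qquad \dv(s)\geq 2\Delta_0+2\Gamma-2\Delta-R_1-R_2 .$$
Then $\dim V=3$, and $s\mapsto (s/t^2)|_{\Delta_0}$ defines a linear map $\alpha:V\to\langle u_1^2,u_1u_2,u_2^2\rangle$.

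If $\alpha$ is invertible, put $s_{ij}=\alpha^{-1}(u_iu_j)$. There is a unique binary sextic form $f$ over $k$ with
$$\left.\frac{s_{12}^2-s_{11}s_{22}}{t^6}\right|_{\Delta_0}=f(u_1,u_2).$$
The curve $X:y^2=f(1,x)$ has genus $2$ and $\Jac(X)\simeq P/\ker\hat\psi$ over $k$. In particular $\Jac(C)\sim\Jac(D)\times\Jac(X)$.

If $\alpha$ is not invertible, then $P/\ker\hat\psi$ is a product of two elliptic curves, or the Weil restriction of an elliptic curve over a quadratic extension.
\end{theorem}

\begin{remark}
Finding $V$ is a linear problem: if $u$ is a non-constant function with poles bounded by $R$, multiplication by $(u(p)-u(q))^2$ embeds $V$ in the Riemann--Roch space $L(3R_1+3R_2)$, where it is cut out by symmetry and vanishing conditions. The map $\alpha$ is invertible whenever $P$ is geometrically simple. If $n$ is a square prime to $\chr k$, one can take $\psi=[\sqrt n]$. If $n\neq\chr k$ is prime, $\psi$ exists over an extension of degree at most $n+1$.
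\end{remark}

With a larger linear system we can remove all the assumptions on $C$ and $k$, and replace the existence of $\psi$ by the following weaker condition.

\medskip
\noindent $(*)$ For every prime $\ell\neq\chr k$ such that $v_\ell(n)$ is odd, at least one of the two-dimensional Galois modules $E[\ell]$ and $P[\ell]/E[\ell]$ is reducible.
\medskip

\noindent The condition is empty when $n$ is a square, or a square times the characteristic.

\begin{theorem}\label{th:general}
Let $k$ be any field and let $\pi:C\to D$ be any optimal cover as above.
\begin{enumerate}
\item If $(*)$ holds, then $P$ is isogenous over $k$ to a principally polarized surface $B$. Proposition \ref{prop:general} gives an equation over $k$ of a genus $2$ curve with Jacobian $B$ or, if $B$ is not a Jacobian, two elliptic curves isogenous to its geometric factors.
\item If $(*)$ fails and $\End_k(P)=\Z$, then $P$ is not isogenous over $k$ to any principally polarized surface.
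\end{enumerate}
In particular, if $P$ is geometrically simple and $\End_k(P)=\Z$, then $X$ exists over $k$ if and only if $(*)$ holds.
\end{theorem}

For $n\geq3$ these results give $X$ through a linear system, and not as a closed expression in the coefficients of $C$. For $n=2$ we do obtain closed expressions. Here is the statement when $\chr k\ne2$; characteristic $2$, where no arithmetic hypothesis is needed, is the subject of Theorem \ref{th:char2}.

\begin{theorem}\label{th:two}
Let $C:y^4-h(x,z)y^2+r(x,z)=0$ be a smooth quartic over a field $k$ with $\chr k\ne 2$, where $h=\sum h_ix^iz^{2-i}$ and $r=\sum r_ix^iz^{4-i}$, and let $\pi$ be the quotient by $y\mapsto-y$. Put
$$M(\theta)=\begin{bmatrix}2r_4&r_3&\theta\\ r_3&2(r_2-\theta)&r_1\\ \theta&r_1&2r_0\end{bmatrix},\qquad
\hh=\begin{bmatrix}h_2\\h_1\\h_0\end{bmatrix},\qquad v=\begin{bmatrix}1\\2x\\x^2\end{bmatrix}.$$
\begin{enumerate}
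\item Let $\theta\in k$ be a root of the cubic $\det M(\theta)$ and let $G=\hh\hh^\tr-2M(\theta)$. If $G$ is invertible, then $P\sim\Jac(X)$ for the genus $2$ curve
$$X:\ y^2=-\det(G)\cdot(\hh^\tr G^{-1}v)\cdot(v^\tr G^{-1}v).$$
Otherwise $C$ has two further involutions, rational or conjugate over $k$, and $P$ is isogenous to the product or Weil restriction of the Jacobians of the two quotients.
\item Replacing $(h,r)$ by $(2h,h^2-4r)$ does not change the isogeny class of $P$ over $k$. Condition $(*)$ holds if and only if $\det M(\theta)$ has a root in $k$ for one of these two pairs.
\end{enumerate}
\end{theorem}

\begin{remark}
If $r=fg$ over $k$, take $\theta=f_2g_0+f_0g_2$. Let $A_0$ be the matrix whose rows are the coefficients of $f,h,g$. Then $\det G=-4\det(A_0)^2$. If this is non-zero and $(a,b,c)=v^\tr A_0^{-1}$, then $\hh^\tr G^{-1}v=b$ and $v^\tr G^{-1}v=b^2-ac$, and we recover the curve $y^2=b(b^2-ac)$ of \cite{RR}. Theorems \ref{th:general} and \ref{th:two} show that the splitting hypothesis of \cite{RR} can be weakened to the existence of a root of one of two cubics, and no further when $\End_k(P)=\Z$. Example \ref{ex} is a quartic over $\Q$ for which no $X/\Q$ exists.
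\end{remark}

The strategy is as follows. After base change by $\psi$, the polarization of $J$ becomes the sum of the pull-backs of two principal polarizations, one on $E'$ and one on a surface $B$ isogenous to $P$. This tells us the pull-back to $S$ of the bundle of second order theta functions of $B$. The main step is to show that every symmetric section of this pull-back comes from $B$. The curve $X$, with its correct twist, is then read from the expansions of these sections at the origin. In degree $2$ we argue directly with a pencil of curves on $P$.

Several ingredients come from earlier work. Second order theta functions of a Jacobian were studied on the surface $C-C$ by Welters \cite{Wel}. They are used to compute quotients of Jacobians by finite subgroups in \cite{CE,Mil}. Part (3) of Proposition \ref{prop:jets} is classical, and can also be extracted from the equation of the Kummer surface in \cite{CF}. The pencil of Section \ref{sec:two} is Barth's \cite{Bar}, and the substitution in Theorem \ref{th:two}(2) is the bigonal construction \cite{Pan,Bar}. Cubic resolvents govern the inverse problem in \cite{HSS}. The parity argument for Theorem \ref{th:general}(2) is of a standard kind (see \cite{How}), and Prym surfaces over $\Q$ without a principal polarization appear in \cite{BK,BMSS}.

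\section{From the Prym surface to a principally polarized surface}

We use the standard theory of line bundles on abelian varieties \cite{Mum}. For an abelian variety $A$ with a polarization $\lambda_A$, let $\cM_A$ be the pull-back of the Poincar\'e bundle by $(1,\lambda_A)$. This bundle is defined over $k$, depends additively on $\lambda_A$, and is compatible with pull-back by homomorphisms. Over $\bar k$ it is $\mathcal L\otimes[-1]^*\mathcal L$ for any $\mathcal L$ defining $\lambda_A$. So it is globally generated and its square is very ample. If $\lambda_A$ is principal, then $h^0(\cM_A)=2^{\dim A}$ and all sections of $\cM_A$ are even. For an elliptic curve, $\cM_A=\cO(2\cdot0)$.

Let $Y$ be a smooth projective curve and $\mathfrak b$ a divisor of degree $1$. By Riemann's theorem, the pull-back of $\cM_{\Jac(Y)}$ by $p\mapsto\pm[p-\mathfrak b]$ has class
\begin{equation}\label{eq:curve}
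K_Y+2\mathfrak b .
\end{equation}
By the see-saw principle, its pull-backs by $d:(p,q)\mapsto[p-q]$ and by $(p_1,\dots,p_N)\mapsto[\sum p_i-\mathfrak a]$, where $\deg\mathfrak a=N$, therefore have the respective classes
\begin{equation}\label{eq:seesaw}
\mathrm{pr}_1^*K_Y+\mathrm{pr}_2^*K_Y+2\Delta_{12}
\qquad\text{and}\qquad
\sum_i\mathrm{pr}_i^*(K_Y+2\mathfrak a)-2\sum_{i<j}\Delta_{ij}.
\end{equation}
Here the $\Delta_{ij}$ are the diagonals.

We return to $\pi$. The map $\pi_*$ is dual to a closed immersion, so it is smooth with connected kernel $P$. In particular $\pi$ is separable and $R$ is a canonical divisor. The polarization $\lambda_P$ induced by $\lambda_J$ has kernel $P\cap E=E[n]$, hence degree $n^2$.

Let $m$ divide $n$, and let $\psi:E'\to E$ be an isogeny of degree $n/m$, separable or not. Only $m=1$ is needed for Theorem \ref{th:main}. Form $J'=J\times_EE'$ by means of $\pi_*$ and $\psi$, with projections $\rho:J'\to J$ and $\nu:J'\to E'$. It is an extension of $E'$ by $\ker\nu=P$, hence an abelian variety. Since $\pi_*\pi^*=n=\psi\circ m\hat\psi$, we have a closed immersion $i=(\pi^*,m\hat\psi):E\to J'$. Let $\mu:J'\to A=J'/i(E)$ be the quotient. Its restriction to $P$ is an isogeny with kernel $\ker(m\hat\psi)$, of order $mn$.

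\begin{proposition}\label{prop:pol}
The surface $A$ has a polarization $\lambda_A$ with kernel $\mu(P[m])\simeq P[m]/E[m]$ such that
$$\mu^*\cM_A\simeq\rho^*\cM_J^{\otimes m}\otimes\nu^*\cO_{E'}(-2\cdot0).$$
For $m=1$, it is a principal polarization on $P/\ker\hat\psi$.
\end{proposition}

\begin{proof}
Identify $J$, $E$ and $E'$ with their duals, and consider the symmetric homomorphism $\lambda'=m\hat\rho\rho-\hat\nu\nu$ from $J'$ to its dual. We have $\hat\imath\lambda'=m\pi_*\rho-m\psi\nu=0$, and dually $\lambda'i=0$. Hence $\lambda'=\hat\mu\lambda_A\mu$ for a unique symmetric $\lambda_A:A\to\hat A$, and the formula for the bundles follows. The pull-back of $\lambda_A$ to $P$ is $m\lambda_P$. So $\lambda_A$ is a polarization, of degree $m^4n^2/(mn)^2=m^2$. Finally $\lambda'$ kills $P[m]$ and $\hat\mu$ is a closed immersion, so $\lambda_A$ kills $\mu(P[m])$. This group scheme is $P[m]/E[m]$, which has order $m^2$, so it is the whole kernel.
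\end{proof}

\section{The genus 2 curve as a curve of jets}

Let $B$ be a principally polarized surface over any field $k$. The theta divisors through the origin are parametrized by a curve over $k$, geometrically isomorphic to a theta divisor. By Weil's theorem (compare \cite[Th.~3.1]{GGR}) there are two cases. Either this curve is a smooth curve $X$ of genus $2$ and $B\simeq\Jac(X)$, or $B$ is \emph{decomposable}: it is a polarized product $E_1\times E_2$ of elliptic curves which are defined over $k$ or conjugate over a separable quadratic extension.

Let $W=H^0(B,\cM_B)$, let $W_0\subset W$ be the $3$-dimensional space of sections vanishing at the origin, and choose $s_0\in W\setminus W_0$. Let $z_1,z_2$ be formal parameters at the origin. We identify $s\in W$ with the series $s/s_0\in k[[z_1,z_2]]$.

\begin{proposition}\label{prop:jets}
\leavevmode
\begin{enumerate}
\item $B$ is decomposable if and only if some non-zero $s\in W$ has multiplicity at least $4$ at the origin. The divisor of such an $s$ is $2E_1+2E_2$.
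\item Let $B=\Jac(X)$ and let $x,y$ be indeterminates. Up to a scalar there is a unique non-zero $s\in W\otimes k(x)$ such that
$$s(t,xt+yt^2)=c(x,y)\,t^4+O(t^5)\quad\text{in }k(x)[y][[t]]$$
for some $c$. The polynomial $c$ has degree $2$ in $y$, and $k(X)\simeq k(x)[y]/(c)$.
\item Let $\chr k\neq2$. Then $B$ is a Jacobian if and only if taking the quadratic term is a bijection from $W_0$ to the binary quadratic forms. In that case let $s_{ij}\in W_0$ have quadratic term $z_iz_j$. The initial form $f$ of $s_{12}^2-s_{11}s_{22}$ has degree $6$, and $B$ is the Jacobian of $y^2=f(1,x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (2). For $p\in X$, the curve $X_p=\{[q-p]:q\in X\}$ is a smooth theta divisor through the origin, whose tangent direction there is the canonical image of $p$. Its slope $dz_2/dz_1$ is thus a separable function of degree $2$ on $X$, which we identify with $x$. Let $p$ now be the generic point and $\bar p$ its conjugate over $k(x)$. Near the origin, $X_p$ is given by
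$$z_2=xz_1+y_pz_1^2+O(z_1^3),\qquad y_p\in k(X),$$
and $X_{\bar p}=-X_p$ is given by the conjugate series. These two curves are distinct and have intersection number $2$. Hence $y_p\neq y_{\bar p}$, and $k(X)=k(x,y_p)$.

The divisor $X_p+X_{\bar p}$ belongs to $|\cM_B|$ and is defined over $k(x)$. A section $s$ which defines it is a unit times the product of the two local equations. So it has the required expansion, with $c$ a non-zero multiple of $(y-y_p)(y-y_{\bar p})$ by an element of $k(x)$.

Conversely, suppose that $s(t,xt+yt^2)=O(t^4)$. Substituting a suitable series $y_p+O(t)$ for $y$, we see that $s|_{X_p}$ vanishes to order at least $4$ at the origin. By \eqref{eq:curve} this restriction is a section of $K_X+2p$. As $K_X-2p$ is not effective, $s$ vanishes on $X_p$. It vanishes on $X_{\bar p}$ for the same reason, which proves uniqueness.

The section just found has multiplicity $2$. A section of multiplicity at least $4$ would also satisfy the condition in (2), so there is none on a Jacobian. On $E_1\times E_2$, the K\"unneth formula gives a basis of $W$ with initial forms $1,z_1^2,z_2^2,z_1^2z_2^2$ in suitable parameters, and the last section has divisor $2E_1+2E_2$. This proves (1).

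For (3) we may replace $z_i$ by $(z_i-[-1]^*z_i)/2$, which changes no initial form. All elements of $W$ are then even series, and the first assertion follows from (1). We have $s_{ij}=z_iz_j$ modulo terms of degree at least $4$. So $s_{12}^2-s_{11}s_{22}$ has no term of degree less than $6$; let $f$ be its term of degree $6$. The section $s=s_{22}-2xs_{12}+x^2s_{11}$ satisfies the condition in (2), and
$$s_{11}\,s=(s_{12}-xs_{11})^2-(s_{12}^2-s_{11}s_{22}).$$
At $(t,xt+yt^2)$ we have $s_{11}=t^2+O(t^4)$ and $s_{12}-xs_{11}=yt^3+O(t^4)$. Comparing the coefficients of $t^6$ gives $c=y^2-f(1,x)$, and we conclude by (2).
\end{proof}

\section{From the difference surface to the equation}

In this section the hypotheses are those of Theorem \ref{th:main}. We apply Proposition \ref{prop:pol} with $m=1$ and write $B$ for $A$. The surface $S$ is the fibre product of $d:C\times C\to J$ and the \'etale map $\rho$. Let $d':S\to J'$ be the projection and let $\delta=\mu d':S\to B$. The involution $\tau(p,q,e)=(q,p,-e)$ satisfies $d'\tau=-d'$. We let $-1$ act on $\cM_B$ so that it acts trivially on the fibre at the origin. This gives an action of $\tau$ on $\delta^*\cM_B$.

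\begin{lemma}\label{lem:key}
The surface $S$ is geometrically connected, and $\delta^*$ is an isomorphism from $W=H^0(B,\cM_B)$ onto $H^0(S,\delta^*\cM_B)^\tau$.
\end{lemma}

\begin{proof}
We may assume $k=\bar k$. Since $C$ is not hyperelliptic, $d$ is injective and unramified outside the diagonal, which is $d^{-1}(0)$ as a set. So the divisor $\Sigma=d(C\times C)$ of $J$ is smooth outside $0$. It is therefore normal, and $d_*\cO_{C\times C}=\cO_\Sigma$.

We recall why $\cO(\Sigma)\simeq\cM_J$. By adjunction outside the diagonal, $d^*\cO(\Sigma)$ has class $K_{C\times C}+j\Delta_{12}$ for some $j$. It has degree $0$ on $\Delta_{12}$, so $j=2$. By \eqref{eq:seesaw}, $\mathcal L=\cO(\Sigma)\otimes\cM_J^{-1}$ is thus trivial on all the curves $C-q$. Since restriction $\Pic^0(J)\to\Pic^0(C)$ is injective, $\mathcal L$ is invariant under translation by all the $[q-q']$. These generate $J$, so $\mathcal L\in\Pic^0(J)$, and then $\mathcal L$ is trivial.

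Put $\Sigma'=\rho^*\Sigma$. By flat base change $d'_*\cO_S=\cO_{\Sigma'}$. As $\Sigma'$ is ample it is connected, and so is $S$. Moreover $H^0(S,\delta^*\cM_B)=H^0(\Sigma',\mu^*\cM_B)$. By Proposition \ref{prop:pol}, the restriction sequence of $\Sigma'$ reads
$$0\longrightarrow\nu^*\cO(-2\cdot0)\longrightarrow\mu^*\cM_B\longrightarrow\mu^*\cM_B|_{\Sigma'}\longrightarrow0.$$
The divisor $\Sigma$ has an even local equation at $0$, namely a quotient of two sections of $\cM_J$. So $-1$ acts trivially on the fibre of the first term at the origin. Its action on that term is therefore the natural action on the ideal sheaf $\nu^*\cO(-2\cdot 0)$.

The kernels of $\mu$ and $\nu$ are abelian varieties. Hence $\mu_*\cO=\cO$ and $\nu_*\cO=\cO$, and $R^1\nu_*\cO$ is a trivial bundle. Since $\cO_{E'}(-2\cdot0)$ has no sections, the Leray spectral sequence gives an equivariant exact sequence
$$0\longrightarrow W\longrightarrow H^0(S,\delta^*\cM_B)\longrightarrow H^1(E',\cO(-2\cdot0)).$$
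The last space is dual to $H^0(E',\Omega^1(2\cdot0))$, which is spanned by $dx/y$ and $x\,dx/y$ in Weierstrass coordinates. So the involution acts on it by $-1$. It acts trivially on $W$, and the lemma follows.
\end{proof}

We now translate sections into functions. By Proposition \ref{prop:pol} and \eqref{eq:seesaw},
$$\delta^*\cM_B\simeq\cO_S(\Xi),\qquad \Xi=R_1+R_2+2\Delta-2\Gamma .$$
The curve $\Delta_0$ is a connected component of $\Delta$. The \'etale map $S\to C\times C$ identifies $\Gamma$ with $C\times_DC$. This divisor is the sum of the diagonal and of a residual divisor, which cuts out $R$ on the diagonal. It follows that $t$ is a uniformizer at the generic point of $\Delta_0$, that $\Delta_0$ does not occur in $\Xi$, and that $\Xi|_{\Delta_0}=2R-2R=0$.

Let $g_0\in L(\Xi)$ correspond to $\delta^*s_0$. The divisor $\dv(g_0)+\Xi$ does not meet $\Delta_0$, because $\delta(\Delta_0)=0$. So $g_0$ is a non-zero constant on $\Delta_0$, and we scale it to be $1$. Its divisor is invariant under $\tau$, and $\tau$ fixes $\Delta_0$ pointwise, so $\tau^*g_0=g_0$. By Lemma \ref{lem:key}, the map
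$$s\longmapsto g_0\cdot\delta^*(s/s_0)$$
is an isomorphism from $W$ onto the space of $\tau$-invariant functions in $L(\Xi)$. The elements of $W_0$ have multiplicity at least $2$ at the origin, so $W_0$ is mapped onto $V$. In particular $\dim V=3$.

It remains to compare the expansions. Regular differentials on a curve correspond to invariant differentials on its Jacobian, and restriction along $\pi^*:E\to J$ corresponds to the trace. Let $\omega$ be the differential on $D$ whose counterpart on $E$ pulls back to $dt$ at the origin of $E'$. The regular differentials on $C$ are the $u\,\pi^*\omega$ with $u\in L(R)$. Since $\rho$ is \'etale and $\rho i=\pi^*$, the invariant differentials of $B$ correspond to those of trace $0$. So we can choose parameters $z_1,z_2$ on $B$ such that $dz_j$ at the origin corresponds to $u_j\pi^*\omega$. At the points of $\Delta_0$ we then have
$$dt=\mathrm{pr}_1^*\pi^*\omega-\mathrm{pr}_2^*\pi^*\omega,\qquad d(\delta^*z_j)=u_j\,dt .$$
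Hence $\delta^*z_j=u_jt+O(t^2)$. A function on $B$ with initial form $F$ of degree $N$ therefore pulls back to $F(u_1,u_2)t^N+O(t^{N+1})$. The function $F(u_1,u_2)$ determines the form $F$, because $u_2/u_1$ is not constant. As $g_0=1+O(t)$, the map $\alpha$ is identified with the map taking the quadratic term on $W_0$, and the form $f$ of Theorem \ref{th:main} is that of Proposition \ref{prop:jets}(3). Theorem \ref{th:main} is proved.

\section{The general cover and its field of definition}

Now $k$ and $C$ are arbitrary. Assume $(*)$. Let $m$ be the product of the primes $\ell\neq\chr k$ such that $v_\ell(n)$ is odd and $E[\ell]$ is irreducible. Then $n/m$ is the product of a square and of distinct primes $\ell$ for which $E$ has a subgroup scheme of order $\ell$ over $k$; for $\ell=\chr k$ one takes the kernel of Frobenius. So there is an isogeny $\psi:E'\to E$ of degree $n/m$ over $k$. Let $A$ be as in Proposition \ref{prop:pol}. By $(*)$, the group $\ker\lambda_A=P[m]/E[m]$ contains a Galois stable cyclic subgroup $\Lambda$ of order $m$. A cyclic subgroup is isotropic, so $\lambda_A$ is the pull-back of a principal polarization by the \'etale isogeny $A\to B=A/\Lambda$.

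In place of $S$ we use
$$T=\{(\mathfrak c,e)\in\Sym^8C\times E' \;:\; \pi_*[\mathfrak c-2R]=\psi(e)\},$$
with its rational point $o=(2R,0)$. The map $T\to J'$ is smooth and proper with fibres $\PP^5$. So $T\to A$ is smooth and proper with connected fibres, and it sends $o$ to the origin.

On $\Sym^8C$, let $\mathcal R$ and $\mathcal D$ be the divisors whose pull-backs to $C^8$ are $\sum\mathrm{pr}_i^*R$ and $2\sum_{i<j}\Delta_{ij}$; the second is the discriminant. The map $\Pic(\Sym^8C)\to\Pic(C^8)$ is injective. Indeed, an element of its kernel is given by a character of the symmetric group, and this character is trivial because the group has fixed points on $C^8_{\bar k}$. By \eqref{eq:seesaw} and Proposition \ref{prop:pol}, the pull-back of $\cM_A$ to $T$ is thus defined by
$$\Xi=m(5\mathcal R-\mathcal D)-2\{e=0\}.$$
Since $T\to A$ has connected fibres, $H^0(A,\cM_A^{\otimes j})=L(j\Xi)$ for all $j$. In particular $A$ is the image of $T$ under the map defined by $L(2\Xi)$.

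If $m=1$, then $W=H^0(B,\cM_B)$ is all of $L(\Xi)$. If $m>1$, it is located as follows. Over $\bar k$, the sections of $\cM_A$ whose divisors are invariant under translation by $\Lambda$ fill out the $m$ eigenspaces $H^0(B,\cM_B\otimes\chi)$, where $\chi\in\ker(\hat B\to\hat A)$. We claim that $W$ is the only eigenspace all of whose divisors are symmetric. If the eigenspace of $\chi$ has this property, then $\chi^2$ is trivial and $-1$ acts on the eigenspace by a scalar. Since $\cM_B\otimes\chi$ is globally generated, $-1$ acts by the same sign on its fibres at all points of $B[2]$. If $\chi$ has order $2$, then $\chr k\neq2$ and these signs are given by the Weil pairing with $\chi$, which is not constant. This proves the claim.

Choose $s_0\in W$ which does not vanish at $o$ as a section. As $\cM_A^{\otimes2}$ is very ample and $T\to A$ is smooth, $s_0^{-2}L(2\Xi)$ contains two functions $z_1,z_2$ which vanish at $o$ and have independent differentials there. Any such pair is a system of parameters at the origin of $A$, hence a system of formal parameters on $B$. In the completed local ring of $T$ at $o$, each $s/s_0$ with $s\in W$ is then a uniquely determined series in $z_1,z_2$. Applying Proposition \ref{prop:jets} we get the following statement, in which only the terms of degree at most $4$ of four series are used.

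\begin{proposition}\label{prop:general}
If no non-zero $s\in W$ has multiplicity at least $4$ at $o$, the linear conditions $s(t,xt+yt^2)=O(t^4)$ define a line in $W\otimes k(x)$. If $c(x,y)$ is the coefficient of $t^4$ for a generator of this line, then $c(x,y)=0$ is an equation of a genus $2$ curve $X/k$ with $\Jac(X)\simeq B\sim P$.

Otherwise $B$ is decomposable. The zero locus in $A$ of such a section has two geometric components through the origin, and they are elliptic curves isogenous to the factors of $B$.
\end{proposition}

This proves Theorem \ref{th:general}(1). For (2), assume that $\End_k(P)=\Z$ and let $\varphi:P\to B$ be an isogeny over $k$ to a principally polarized surface. The group $\Hom_k(P,\hat P)$ has rank $1$, so $\hat\varphi\lambda_B\varphi=c\lambda_P$ with $c\in\Q$. Taking degrees gives $\deg\varphi=c^2n$. Let $\ell\neq\chr k$ be a prime with $v_\ell(n)$ odd. Then $v_\ell(\deg\varphi)$ is odd, so the $\ell$-part of $\ker\varphi$ has a Jordan--H\"older factor of odd dimension over $\F_\ell$. This is a factor of $P[\ell]$, hence of $E[\ell]$ or of $P[\ell]/E[\ell]$. One of these two modules is therefore reducible. So $(*)$ holds, and Theorem \ref{th:general} is proved.

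\section{Closed formulas in degree 2}\label{sec:two}

Let $C$ be a smooth plane quartic with an involution $\sigma$ over $k$. In suitable coordinates $\sigma$ is $y\mapsto-y$ if $\chr k\neq2$, and $y\mapsto y+z$ if $\chr k=2$. Put $w=y^2$ in the first case and $w=y^2+yz$ in the second. Then
$$C:\ w^2-h(x,z)\,w+r(x,z)=0,$$
where the coefficient of $w^2$ is non-zero because $O=(0:1:0)$ would otherwise be singular. The same equation defines the genus $1$ curve $D=C/\sigma$. We embed $D$ in $\PP^3$ by $(x_2:x_1:x_0:w)=(x^2:xz:z^2:w)$. It is the intersection of the cone $x_1^2=x_0x_2$ with any of the quadrics
$$Q_\theta:\ w^2-(h_2x_2+h_1x_1+h_0x_0)\,w+r_\theta=0,$$
where
$$r_\theta=r_4x_2^2+r_3x_2x_1+(r_2-\theta)x_1^2+\theta x_2x_0+r_1x_1x_0+r_0x_0^2 .$$
Let $H\in\Pic^2(D)$ be the class of the fibres of $(x:z)$, which are cut out by the lines of the cone.

For $\xi\in\Pic^2(D)$ put
$$Z_\xi=\{p+q\in\Sym^2C \;:\; \pi(p)+\pi(q)\in|\xi|\}.$$
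It is finite over the pencil $|\xi|$. It is also the intersection of the theta divisor of $\Pic^2(C)$ with the $P$-torsor $\pi_*^{-1}(\xi)$, so it supports an ample divisor of this torsor. We get the following property.

\medskip
\noindent $(**)$ Let $Y$ be a reduced curve with a quasi-finite map to $Z_\xi$ whose image is dense. Then $Y$ has no geometric component of genus $0$. If $Y$ is geometrically irreducible, the Jacobian of its smooth model surjects onto $P$, so its geometric genus is at least $2$.
\medskip

A line $L:y=ax+bz$ of $\PP^2$ maps isomorphically onto the section of the cone by the plane
$$\Pi_L:\quad w=a^2x_2+2abx_1+b^2x_0\quad(\chr k\neq2),\qquad w=a^2x_2+ax_1+(b^2+b)x_0\quad(\chr k=2).$$
This identifies $L\cap C$ with $\Pi_L\cap D$.

\begin{lemma}\label{lem:dual}
Let $\theta\in k$ be such that $Q_\theta$ is smooth, and let $k'$ be the field of definition of its two rulings. The locus $Y$ of the $(a,b)$ for which $\Pi_L$ is tangent to $Q_\theta$ is a geometrically irreducible curve of geometric genus at least $2$. If $Y$ is birational over $k$ to a smooth curve $X_0$ of genus $2$, then $P\sim\Jac(X)$, where $X$ is the quadratic twist of $X_0$ by $k'/k$.
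\end{lemma}

\begin{proof}
The rulings cut out two pencils $|\xi|$ and $|\xi'|$ on $D$. Both differ from $|H|$, since the lines of a ruling are disjoint. A plane is tangent to $Q_\theta$ if and only if it contains a line of $Q_\theta$, and it then contains one line of each ruling. So for $L\in Y$ we have $L\cdot C=\mathfrak c+\mathfrak c'$ with $\mathfrak c\in Z_\xi$ and $\mathfrak c'\in Z_{\xi'}$.

The map $L\mapsto\mathfrak c$ is defined over $k'$. It is injective, because $\mathfrak c$ spans $L$. Its image consists of all $\mathfrak c=p+q\in Z_\xi$ whose span avoids $O$. If the span contains $O$, then either $\pi(p)+\pi(q)\in|H|$, which is impossible, or $\pi(p)=\pi(q)$, which happens for finitely many $\mathfrak c$. So $Y$ is a curve to which $(**)$ applies. The tangency condition is quadratic in the coefficients of $\Pi_L$, so $Y$ has degree at most $4$. It contains no line or conic, and is therefore geometrically irreducible.

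If the genus is $2$, we get an isogeny $\varphi:\Jac(X_0)\to P$ over $k'$. When $k'\neq k$, its conjugate is induced by $L\mapsto\mathfrak c'$. As $\mathfrak c+\mathfrak c'$ is canonical, this conjugate is $-\varphi$. So $\varphi$ descends to the twist of $\Jac(X_0)$ by $-1$, which is $\Jac(X)$.
\end{proof}

In the degenerate cases we shall find two involutions $\sigma_1,\sigma_2$ of $C$ with product $\sigma$, forming a Galois stable pair. Their quotients have genus $1$, as we saw for $\sigma$. The decomposition of $J$ under a Klein four-group \cite{KR} shows that $\Jac(C/\sigma_1)\times\Jac(C/\sigma_2)\to J/E$ is an isogeny, and it is Galois equivariant. So $P$ is isogenous to the corresponding product or Weil restriction.

\begin{proof}[Proof of Theorem \ref{th:two}]
Note first that $C$ is smooth if and only if $r$ and $h^2-4r$ both have four distinct roots. The form $r_\theta$ has Gram matrix $M(\theta)/2$, and the conics $r_\theta=0$ pass through the four points of $x_1^2=x_0x_2$ given by the roots of $r$. So the roots of $\det M(\theta)$ correspond, equivariantly, to the three partitions of the roots of $r$ into two pairs.

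(1) With $\mathbf x=(x_2,x_1,x_0)^\tr$, the quadric $Q_\theta$ is $(2w-\hh^\tr\mathbf x)^2=\mathbf x^\tr G\mathbf x$. Suppose that $G$ is invertible. Then $Q_\theta$ is smooth and $k'=k(\sqrt{-\det G})$. The plane $w=\mathbf u^\tr\mathbf x$ is tangent to $Q_\theta$ if and only if
$$(2\mathbf u-\hh)^\tr G^{-1}(2\mathbf u-\hh)=1 .$$
This holds for $\mathbf u=0$, since $r_\theta$ is degenerate. So the condition reduces to $\mathbf u^\tr G^{-1}\mathbf u=\hh^\tr G^{-1}\mathbf u$. For $\Pi_L$, put $x=b/a$, so that $\mathbf u=a^2v$. Then $Y$ is birational to $a^2\,(v^\tr G^{-1}v)=\hh^\tr G^{-1}v$, that is, to
$$X_0:\ y^2=(\hh^\tr G^{-1}v)(v^\tr G^{-1}v).$$
The right-hand side has degree at most $6$ and the genus is at least $2$. So $X_0$ is smooth of genus $2$, and Lemma \ref{lem:dual} gives the formula.

Suppose that $G$ is singular. Over a separable closure write $r_\theta=fg$, identifying linear forms in $\mathbf x$ with quadratic forms in $x,z$. Then $G$ is the Gram matrix of $h^2-4fg$, so $h\in\langle f,g\rangle$. This Galois stable pencil of quadratic forms has no base point, so it contains exactly two squares $l_1^2,l_2^2$ up to scalars. The equation of $C$ is a polynomial in $l_1^2,l_2^2,y^2$, and we take for $\sigma_j$ the change of sign of $l_j$.

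(2) The quartic $\hat C:\hat y^4-2h\hat y^2+h^2-4r=0$ is smooth. For a point of $\hat C$, define $y_1,y_2$ by $y_1+y_2=\hat y$ and $2y_1y_2=\hat y^2-h$. Then $y_1^2+y_2^2=h$ and $y_1^2y_2^2=r$. So $(x:y_1:z)+(x:y_2:z)$ defines a surjection $\hat C\to Z_H$ over $k$. By $(**)$ it induces a surjection $\Jac(\hat C)\to P$. This takes the involution $\hat y\mapsto-\hat y$ to $\sigma$, which is $-1$ on $P$. It therefore restricts to an isogeny from the Prym surface of $\hat C$ to $P$.

The non-zero points of $E[2]$ correspond to the partitions of the roots of $h^2-4r$ into pairs. It remains to see that those of $P[2]/E[2]\subset J/E$ correspond to the partitions of the roots of $r$. Let $p_1,\dots,p_4$ be the points of $C$ with $y=0$. If $2\eta=\pi_*[p_i-p_j]$, then $[p_i-p_j]-\pi^*\eta$ lies in $P$ and is fixed by $\sigma$, so it lies in $P[2]$. Thus the class $\epsilon_{ij}$ of $p_i-p_j$ in $J/E$ belongs to $P[2]/E[2]$.

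For $i\neq j$ this class is not zero. Otherwise there would be a function $g$ with divisor $p_i-p_j-\pi^*\mathfrak b$. It would satisfy $\sigma^*g=\pm g$, so its orders at the four fixed points would have the same parity, which is absurd. Since $\sum p_i$ and the $2p_i$ are pull-backs of divisor classes on $D$, we have $\epsilon_{12}=\epsilon_{34}$. Also $\epsilon_{13}-\epsilon_{12}=\epsilon_{23}\neq0$, and likewise for the other indices. This gives the required equivariant bijection. A two-dimensional module over $\F_2$ is reducible exactly when it has a non-zero fixed vector, so the proof is complete.
\end{proof}

\begin{theorem}\label{th:char2}
Let $\chr k=2$ and let $C:w^2+hw+r=0$, with $w=y^2+yz$, be a smooth quartic.
\begin{enumerate}
\item Suppose $h_2\neq0$. Put
\begin{gather*}
\theta=r_2+\frac{h_1^2r_4+h_1h_2r_3+r_3^2}{h_2^2},\qquad \kappa=h_0r_3+h_1\theta+h_2r_1,\\
N=h_1x^2+h_2x+r_3,\qquad N_1=h_0x+r_1,\qquad N_2=h_0x^2+\theta,\\
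F=(x^4+h_2x^2+r_4)N_1^2+(x^2+h_1x+r_2+\theta)N_2^2+r_0N^2+NN_1N_2 .
\end{gather*}
If $\kappa\neq0$, then $P\sim\Jac(X)$ for the genus $2$ curve
$$X:\ y^2+y=\frac{F}{\kappa N}+\frac{r_4}{h_2^2}.$$
\item Suppose $h_2=0$ and $h_1\neq0$. Squaring all coefficients of $C$ does not change the isogeny class of $P$, so we may assume $r_4=\gamma^2$ with $\gamma\in k$. Put $U=(x^2+x+h_0)/h_1$. Then $P\sim\Jac(X)$ for the genus $2$ curve
$$X:\ y^2+(x+1)y=r_3U^3+\bigl(r_2+\gamma(x+1)\bigr)U^2+r_1U+r_0 .$$
\item In the remaining cases $C$ has two further involutions, and $P$ is isogenous to the product or Weil restriction of the Jacobians of their quotients.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The Pfaffian of $Q_\theta$ is $\kappa$, so $Q_\theta$ is smooth. In characteristic $2$, a conic $\sum_{i\geq j}c_{ij}x_ix_j=0$ is singular if and only if
\begin{equation}\label{eq:halfdisc}
c_{22}c_{10}^2+c_{11}c_{20}^2+c_{00}c_{21}^2+c_{21}c_{20}c_{10}=0.
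\end{equation}
By this criterion, our choice of $\theta$ says that the plane $x_0=0$ is tangent to $Q_\theta$. The two lines of $Q_\theta$ in this plane meet $x_1=0$ at the two distinct points $w^2+h_2wx_2+r_4x_2^2=0$. So $k'/k$ has Artin--Schreier class $r_4/h_2^2$.

With $\beta=b^2+b$, the conic $\Pi_L\cap Q_\theta$ has coefficients
\begin{align*}
c_{22}&=a^4+h_2a^2+r_4, & c_{11}&=a^2+h_1a+r_2+\theta, & c_{00}&=\beta^2+h_0\beta+r_0,\\
c_{21}&=N(a), & c_{20}&=N_2(a)+h_2\beta, & c_{10}&=N_1(a)+h_1\beta .
\end{align*}
In \eqref{eq:halfdisc}, the coefficient of $\beta^2$ is $h_1^2r_4+h_2^2(r_2+\theta)+r_3^2+h_1h_2r_3=0$. The coefficient of $\beta$ is $\kappa N(a)$, and the constant term is $F(a)$, in which the terms of degrees $5$ and $6$ cancel. So $Y$ is $\kappa N(a)(b^2+b)=F(a)$. It is birational to $y^2+Ny=NF/\kappa$, which has arithmetic genus $2$ in $\PP(1,3,1)$. This model is smooth because its geometric genus is at least $2$, and Lemma \ref{lem:dual} applies.

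(2) The first assertion follows from the Frobenius isogeny. Work in the chart $z=1$. A divisor $(U,y_1)+(U,y_2)$ belongs to $Z_H$ when the elements $w_j=y_j^2+y_j$ have sum $h(U,1)$ and product $r(U,1)$. With $x=y_1+y_2$ and $y'=y_1y_2$, these conditions are
$$x^2+x=h_1U+h_0,\qquad y'^2+(x+1)y'=r(U,1).$$
They describe all but finitely many points of $Z_H$. Putting $y'=y+\gamma U^2$ gives the stated equation, whose right-hand side has degree at most $6$. By $(**)$ this double cover of the line is geometrically irreducible of geometric genus at least $2$. So it is smooth of genus $2$, and its Jacobian is isogenous to $P$.

(3) If $h_2=h_1=0$, take $(x,y)\mapsto(x,y+a)$ for the two roots of $a^2+a=h_0$. Suppose that $h_2\neq0$ and $\kappa=0$. Then $h_1\neq0$, since otherwise $D$ would be singular above the root of $h$. For each of the two roots $a$ of $N$, the substitution $(x,y)\mapsto(x+h_1/h_2,\ y+ah_1/h_2)$ fixes $h$ and adds $h_1r_3/h_2^2$ to $w$. It adds $h_1\kappa/h_2^2=0$ to the equation of $C$. These two involutions have product $\sigma$.
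\end{proof}

We end by showing that the obstruction of Theorem \ref{th:general}(2) does occur.

\begin{example}\label{ex}
Over $\Q$, let
$$C:\ y^4-xz\,y^2+z(x^3-xz^2-z^3)=0 .$$
Here $h^2-4r=-z(4x^3-x^2z-4xz^2-4z^3)$. The cubic factors of $r$ and $h^2-4r$ have discriminants $-23$ and $-2^7\cdot5\cdot11$, and both are irreducible modulo $3$. So neither quartic form has a Galois stable partition of its roots into pairs, and $(*)$ fails.

The curve has good reduction at $3$, with $\#C(\F_3)=\#D(\F_3)=3$, $\#C(\F_9)=13$ and $\#D(\F_9)=15$. The Weil polynomial of $P$ at $3$ is therefore $T^4-T^2+9$. It is irreducible, so $P$ is simple over $\Q$.

Modulo $23$, the curve $D$ is smooth and $C$ has a single node, at $(10:0:1)$. So $P$ has semistable reduction of toric rank $1$ at $23$. The division algebra $\End_\Q(P)\otimes\Q$ acts on the rational character space of the torus, which has dimension $1$. Hence $\End_\Q(P)=\Z$. By Theorem \ref{th:general}, there is no curve $X/\Q$ with $\Jac(C)\sim\Jac(D)\times\Jac(X)$. The same argument applies to every integral pair $(h,r)$ congruent to this one modulo $69$.
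\end{example}

\end{document}
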